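\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{Double branched covers of harmonic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H(a,b,c)$ be the harmonic knot parametrised by the Chebyshev polynomials $T_a$, $T_b$ and $T_c$. Every such knot is strongly invertible or strongly negative amphicheiral. In this paper, we show that neither symmetry is sufficient for a knot to be harmonic: there are infinitely many counterexamples of each kind, among them the knot $9_{35}$. We prove that the first homology of the double branched cover of $H(a,b,c)$ is the quotient of $\Z[\lambda]$ by two Riley polynomials, and that multiple roots of Riley polynomials modulo $3$ obey a congruence modulo $9$. This gives an obstruction that does not depend on the degrees $a$, $b$ and $c$. We also determine which sums of two cyclic groups occur as the $3$-primary part of this homology.
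\end{abstract}

\vspace{0.2cm}
\noindent\textit{Keywords:} harmonic knot; Chebyshev polynomial; billiard knot; double branched cover; linking form; Riley polynomial; Markov triple

\vspace{0.2cm}
\noindent\textit{Mathematics Subject Classification 2020:} 57K10, 57M12, 14H50, 11S05.

\section{Introduction}

This article is about the knots that can be parametrised by three Chebyshev polynomials. Apart from some classical knot theory, local algebra and two standard facts on Christoffel words, everything that we need is proved below.

\subsection{Background}
Every knot in $S^3$ is the closure of a polynomial embedding $\mathbb{R}\to\mathbb{R}^3$ \cite{shastri}. The oldest explicit family of such embeddings is
\[
t\longmapsto\bigl(T_a(t),T_b(t),T_c(t)\bigr),\qquad T_n(\cos\theta)=\cos n\theta .
\]
Comstock showed in 1897 that this curve is non-singular if the positive integers $a$, $b$, $c$ are pairwise coprime \cite{comstock}. Adding the point at infinity then yields the \emph{harmonic knot} $H(a,b,c)$. Its part with $|t|\leq1$ is, up to a homeomorphism of the cube $[-1,1]^3$, a billiard trajectory from one corner to another. Harmonic knots are thus the polynomial counterparts of Lissajous knots \cite{bhjs}, which correspond to closed billiard trajectories in a cube \cite{jp}.

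Which knots are harmonic? This problem has been studied by Koseleff and Pecker \cite{kp1,kp2,kp3} and by G.~and J.~Freudenburg \cite{ff}. If $T_c(t)$ may be replaced by $T_c(t+\varphi)$, then every knot occurs \cite{kp1}. Without the phase $\varphi$, the parity of the Chebyshev polynomials forces a symmetry. The knot $H(a,b,c)$ is strongly invertible if $abc$ is even and strongly negative amphicheiral if $abc$ is odd \cite[Proposition 6]{kp1}.

The knots $H(3,b,c)$ and $H(4,b,c)$ have been classified \cite{kp2,kp3}, and many symmetric knots are known to lie in neither family. This does not rule out parametrisations of higher degree, because the standard diagram of a harmonic knot can simplify enormously. For instance, all the knots $H(2n-1,2n,2n+1)$ are two-bridge knots \cite{kp3}. To our knowledge, symmetry has so far been the only way to prove that a knot is not harmonic, which leaves the question whether every knot with one of the two symmetries is harmonic. The same question for Lissajous knots is raised in \cite{bdhz}. We answer it for harmonic knots.

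\subsection{Main results}
\begin{definition}
A knot $K\subset S^3$ is strongly invertible if there is a smooth orientation-preserving involution of $S^3$ that maps $K$ to itself and reverses its orientation. It is strongly negative amphicheiral if there is an orientation-reversing involution with these properties.
\end{definition}

We write $P(p_1,p_2,p_3)$ for a pretzel knot and $-J$ for the reversed mirror image of a knot $J$.

\begin{theorem}\label{thm:main}
Neither of the two symmetries implies that a knot is harmonic.
\begin{enumerate}
\item[(i)] If $k\equiv1$ or $4\pmod 9$, then $P(3,3,3k)$ is strongly invertible and not harmonic. In particular, $9_{35}=P(3,3,3)$ is not harmonic.
\item[(ii)] If $k>0$, $k\equiv15\pmod{18}$ and $J=P(3,9,3k)$, then $J\#-J$ is strongly negative amphicheiral and not harmonic.
\end{enumerate}
\end{theorem}

The obstruction lives in the double branched cover $\Sigma(K)$ and its linking form $\lk$. We can describe the homology of $\Sigma(K)$ for all harmonic knots at once, in terms of the following polynomials.

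\begin{definition}\label{def:riley}
Let $n$ be an odd positive integer and let $q$ be an integer coprime to $n$. For $1\leq k\leq n-1$ let $\varepsilon_k=\varepsilon_k(q/n)=(-1)^{\lfloor kq/n\rfloor}$, which is the sign of $\sin(\pi kq/n)$. Define $C_k\in\Z[u]$ by
\[
C_{-1}=0,\qquad C_0=1,\qquad C_k=\varepsilon_k\,u\,C_{k-1}-C_{k-2}.
\]
The \textbf{Riley polynomial} $R_{q/n}\in\Z[\lambda]$ is the monic polynomial of degree $(n-1)/2$ with $C_{n-1}(u)=\pm R_{q/n}(u^2)$.
\end{definition}

Note that $R_{q/n}(0)=\pm1$. Up to sign and the substitution $\lambda\mapsto-\lambda$, these are the polynomials that describe the parabolic representations of two-bridge knot groups \cite{riley,jokim,marche}. We will not use this interpretation.

Permuting $a$, $b$ and $c$ at most replaces $H(a,b,c)$ by its mirror image, so we can always arrange that $a$ and $b$ are odd.

\begin{theorem}\label{thm:ring}
Let $K=H(a,b,c)$ with $a$ and $b$ odd, and choose integers $q$ and $r$ with $bq+ar=c$. Then there is an isomorphism
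\[
H_1(\Sigma(K);\Z)\cong\Z[\lambda]/(R_{q/a},R_{r/b})
\]
under which $\lk(\lambda v,w)=\lk(v,\lambda w)$ for all $v$ and $w$. In particular, the determinant of $K$ is the absolute value of the resultant of $R_{q/a}$ and $R_{r/b}$.
\end{theorem}

To turn this into an obstruction we need a property that all Riley polynomials share. We find one at the prime $3$.

\begin{theorem}\label{thm:cong}
Let $\cO$ be the ring of integers of a finite unramified extension of $\Q_3$, let $\lambda_0\in\cO$, and write $R_{q/n}(\lambda_0+\xi)=\sum_kc_k\xi^k$. Suppose that modulo $3$ the element $\lambda_0$ is a root of $R_{q/n}$ of multiplicity exactly $m=3j+2$, $j\geq0$. Then
\[
c_0\equiv\dots\equiv c_{j-1}\equiv0\pmod 9\qquad\text{and}\qquad c_j\not\equiv0\pmod 9 .
\]
If $\cO=\Z_3$, then moreover $c_j\equiv3c_m\pmod 9$.
\end{theorem}

Let $A(K)$ denote the $3$-primary part of $H_1(\Sigma(K);\Z)$. Combining the last two theorems gives the obstruction.

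\begin{theorem}\label{thm:obstr}
Let $K=H(a,b,c)$. Let $f=1$, or let $f=2$ and $abc$ be odd. Suppose that
\[
A(K)\cong\bigoplus_{i=1}^m(\Z/3^{e_i})^f\qquad\text{with } e_1>e_2>\dots>e_m\geq1\text{ and } m\equiv2\pmod 3 .
\]
Then $m=2$ and $e_1=e_2+1$. Furthermore, if $f=1$ and $A(K)=\langle g_1\rangle\oplus\langle g_2\rangle$ is an orthogonal decomposition in which $g_i$ has order $3^{e_i}$ and $\lk(g_i,g_i)=n_i/3^{e_i}$, then $n_1+n_2\equiv0\pmod 3$.
\end{theorem}

For groups with two cyclic summands there is no further restriction.

\begin{theorem}\label{thm:two}
Let $e_1\geq e_2\geq1$. The group $\Z/3^{e_1}\oplus\Z/3^{e_2}$ is isomorphic to $A(K)$ for some harmonic knot $K$ if and only if $e_1\leq e_2+1$.
\end{theorem}

These results do not classify harmonic knots. They exclude no knot for which $A(K)$ is cyclic, and hence no two-bridge knot. They also leave the question for Lissajous knots open, because our argument depends on a factorisation of the crossing signs that Lissajous diagrams do not have in general.

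Several ingredients of the proofs come from earlier work. The billiard diagram and the computation of its crossings are due to Koseleff and Pecker \cite{kp1,kp3}, and Soret and Ville use a similar factorisation of signs for Lissajous-toric knots \cite{sv}. Riley polynomials appear as tridiagonal determinants in \cite{jokim,marche}. Those papers also contain a factorisation that implies the statement on squares in Lemma~\ref{lem:square}. The relation with Markov triples is known from \cite{aswy,chesebro}. The pairing in Section~\ref{sec4} is an elementary version, modulo $3$, of the $p$-adic regulator on $K_2$. Schwarz, Vologodsky and Walcher use this regulator to prove congruences for power series \cite{svw}. Our Lemma~\ref{lem:exchange} is modelled on the invariance under mutation of the $K_2$-class of Fock and Goncharov \cite{fg}.

\subsection{Outline of the paper}
In Section~\ref{sec2} we compute a Goeritz matrix of $H(a,b,c)$ and prove Theorem~\ref{thm:ring}. Section~\ref{sec3} places every Riley polynomial in a Markov triple, which is the input for the proof of Theorem~\ref{thm:cong} in Section~\ref{sec4}. Theorems~\ref{thm:obstr} and \ref{thm:two} are proved in Section~\ref{sec5}, and the examples of Theorem~\ref{thm:main} are treated in Section~\ref{sec6}.

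\section{Goeritz matrices of harmonic knots}\label{sec2}

Throughout this section $K=H(a,b,c)$ with $a$ and $b$ odd, and $bq+ar=c$. Note that $q$ is coprime to $a$ and $r$ is coprime to $b$. If $a=1$ or $b=1$, then $K$ is trivial and one of the two Riley polynomials is $1$, so Theorem~\ref{thm:ring} holds. We therefore assume $a,b\geq3$ and set
\[
\alpha_k=\varepsilon_k(q/a),\qquad\beta_j=\varepsilon_j(r/b).
\]

We project $K$ to the plane of the first two coordinates. For $|t|>1$ the polynomial $T_a$ is monotone and has modulus greater than $1$, so this part of the projection consists of two disjoint rays that leave the square $[-1,1]^2$ at opposite corners. We identify the square with the rectangle $[0,b]\times[0,a]$ via $(x,y)\mapsto(\frac b\pi\arccos x,\frac a\pi\arccos y)$.

\begin{lemma}\label{lem:diagram}
Inside the rectangle, the projection of $K$ is the union of those diagonals of unit squares that join lattice points $(j,k)$ with $j\equiv k\pmod2$. Its crossings are the points $(j,k)$ with $0<j<b$, $0<k<a$ and $j\equiv k\pmod 2$. At such a crossing the strand of slope $+1$ is the overstrand if and only if $\alpha_k\beta_j=-1$.
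\end{lemma}
\begin{proof}
Put $t=\cos(\pi s/ab)$. Then
\[
T_a(t)=\cos\frac{\pi s}{b},\qquad T_b(t)=\cos\frac{\pi s}{a},\qquad T_c(t)=\cos\Bigl(\frac{\pi qs}{a}+\frac{\pi rs}{b}\Bigr).
\]
The corresponding point of the rectangle is $(\operatorname{dist}(s,2b\Z),\operatorname{dist}(s,2a\Z))$. For $0\leq s\leq ab$ this is a billiard trajectory from $(0,0)$ to $(b,a)$ along the stated diagonals. By the Chinese remainder theorem it traverses each of them exactly once.

Let $(j,k)$ be an interior lattice point with $j\equiv k\pmod2$. Choose integers $s_\pm$ with $s_\pm\equiv j\pmod{2b}$ and $s_\pm\equiv\pm k\pmod{2a}$. The parameter $s_\pm$ lies on the strand of slope $\pm1$ through $(j,k)$. The difference of the two heights is
\[
\cos\Bigl(\frac{\pi rj}{b}+\frac{\pi qk}{a}\Bigr)-\cos\Bigl(\frac{\pi rj}{b}-\frac{\pi qk}{a}\Bigr)=-2\sin\frac{\pi qk}{a}\,\sin\frac{\pi rj}{b},
\]
which has the sign $-\alpha_k\beta_j$.
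\end{proof}

We will see that the product form of these signs makes the Goeritz matrix a difference of two tensor products. We first describe the factors.

Let $n\geq3$ be odd and let $\varepsilon_k$ be as in Definition~\ref{def:riley}. Denote by $\Lambda^{\ev}$ and $\Lambda^{\od}$ the groups of integer-valued functions on the even and on the odd integers in $[1,n-1]$. We extend these functions by $0$ at $0$ and at $n$. On $\Lambda^{\ev}$ consider the quadratic forms
\[
D^{\ev}(g)=\sum_{k\text{ even}}\varepsilon_k\,g(k)^2,\qquad L^{\ev}(g)=\sum_{k\text{ odd}}\varepsilon_k\bigl(g(k+1)-g(k-1)\bigr)^2,
\]
where $1\leq k\leq n-1$. Define $D^{\od}$ and $L^{\od}$ on $\Lambda^{\od}$ by exchanging the words ``even'' and ``odd''. We identify each form with its symmetric matrix. The matrices $D^{\ev}$ and $D^{\od}$ are diagonal and equal to their own inverses.

\begin{lemma}\label{lem:tridiag}
Let $\lambda$ act on $\Lambda^{\ev}$ by $D^{\ev}L^{\ev}$ and on $\Lambda^{\od}$ by $D^{\od}L^{\od}$. Then both $\Z[\lambda]$-modules are isomorphic to $\Z[\lambda]/(R_{q/n})$.
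\end{lemma}
\begin{proof}
Both operators are tridiagonal, with entries $\pm1$ next to the diagonal. Hence the first basis vector generates the module, and it suffices to show that both characteristic polynomials equal $R_{q/n}$.

Define $N:\Lambda^{\ev}\to\Lambda^{\od}$ by $(Ng)(k)=g(k+1)-g(k-1)$. Then $L^{\ev}=N^{T}D^{\od}N$ and $L^{\od}=ND^{\ev}N^{T}$. If we order the basis as $1,2,\dots,n-1$, the symmetric matrix
\[
\begin{pmatrix}uD^{\od}&N\\N^{T}&uD^{\ev}\end{pmatrix}
\]
becomes tridiagonal, with diagonal entries $\varepsilon_ku$ and neighbouring entries $\pm1$. Its determinant is therefore $C_{n-1}(u)$. The two Schur complements show that this determinant also equals $\pm\det(u^2-D^{\ev}L^{\ev})$ and $\pm\det(u^2-D^{\od}L^{\od})$.
\end{proof}

Recall the Goeritz matrix $G$ of a connected, checkerboard coloured knot diagram \cite{gl}, \cite[Chapter 9]{lickorish}. Give a crossing the index $\eta=+1$ if the overstrand sweeps the white corners when it is turned anticlockwise onto the understrand, and $\eta=-1$ otherwise. Fix a white region $X_0$ and consider integer-valued functions $F$ on the white regions with $F(X_0)=0$. Then $G$ is the matrix of the quadratic form $\sum\eta\,(F(X')-F(X''))^2$, where the sum runs over the crossings and $X'$, $X''$ are the white regions at the crossing. We have $H_1(\Sigma(K);\Z)\cong\coker G$, and the linking form is given by $\pm G^{-1}$ modulo $\Z$.

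\begin{proof}[Proof of Theorem~\ref{thm:ring}]
The bounded regions of the diagram in Lemma~\ref{lem:diagram} are squares centred at the interior lattice points $(j,k)$ with $j\not\equiv k\pmod2$. Colour those with $j$ odd and $k$ even white. Of the two unbounded regions, the one along the sides $k=0$ and $j=b$ is white, and we take it as $X_0$. The functions $F$ then form the group $\Lambda_a^{\ev}\otimes\Lambda_b^{\od}$, where the subscripts refer to the fractions $q/a$ and $r/b$.

At a crossing $(j,k)$ with $j$ and $k$ even, the white regions are those at $(j\pm1,k)$. If $j$ and $k$ are odd, they are those at $(j,k\pm1)$. By Lemma~\ref{lem:diagram}, and up to a global sign, the index is thus $\alpha_k\beta_j$ in the first case and $-\alpha_k\beta_j$ in the second. Hence
\[
\pm G=D_a^{\ev}\otimes L_b^{\od}-L_a^{\ev}\otimes D_b^{\od}=D\Delta,
\]
where
\[
D=D_a^{\ev}\otimes D_b^{\od},\qquad\Delta=1\otimes D_b^{\od}L_b^{\od}-D_a^{\ev}L_a^{\ev}\otimes1 .
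\]
Since $D$ is unimodular, it induces an isomorphism from $\coker\Delta$ to $\coker G$. By Lemma~\ref{lem:tridiag},
\[
\coker\Delta\cong\Z[\lambda,\mu]/\bigl(R_{q/a}(\lambda),R_{r/b}(\mu),\mu-\lambda\bigr)\cong\Z[\lambda]/(R_{q/a},R_{r/b}).
\]
On $\coker\Delta$ the linking form is $(v,w)\mapsto\pm v^{T}D\Delta^{-1}w$, and $\lambda$ acts by $\Theta=D_a^{\ev}L_a^{\ev}\otimes1$. This operator commutes with $\Delta$ and satisfies $\Theta^{T}D=D\Theta$, so it is self-adjoint.
\end{proof}

\begin{example}
For $H(3,5,7)$ we can take $q=2$ and $r=-1$. Then $R_{2/3}=\lambda+1$ and $R_{-1/5}=\lambda^2-3\lambda+1$, so the homology is $\Z/5$. This agrees with the fact that $H(3,5,7)$ is the figure-eight knot \cite{ff,kp3}.
\end{example}

\section{Riley polynomials and Markov triples}\label{sec3}

Consider the following matrices over $\Z[u]$:
\[
E=E(u)=\begin{pmatrix}u&-1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
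\]

\begin{definition}
A \textbf{Markov triple} is a triple $(x,y,z)=(\tr U,\tr V,\tr UV)$, where the pair $(U,V)$ is obtained from $(E,ES)$ by finitely many moves $(U,V)\mapsto(U,UV)$ and $(U,V)\mapsto(UV,V)$. Its signs are $d_1=\det U$ and $d_2=\det V$.
\end{definition}

The initial triple is $(u,u,u^2)$, with signs $d_1=1$ and $d_2=-1$. By the Cayley--Hamilton theorem the two moves act as
\begin{equation}\label{eq:moves}
(x,y,z)\mapsto(x,z,xz-d_1y)\qquad\text{and}\qquad(x,y,z)\mapsto(z,y,yz-d_2x).
\end{equation}

\begin{lemma}\label{lem:markov}
Every Markov triple has the following properties.
\begin{enumerate}
\item[(i)] Its entries are monic of positive degree, each entry is an even or an odd polynomial, and $\deg z=\deg x+\deg y$.
\item[(ii)] $d_2x^2+d_1y^2+z^2=xyz$.
\item[(iii)] $u$ is a polynomial in $x$, $y$, $z$ with integer coefficients and no constant term.
\end{enumerate}
\end{lemma}
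\begin{proof}
All three properties hold for the initial triple. Property (i) is clearly preserved by Eq.~\eqref{eq:moves}. So is (iii), since the old triple is a polynomial function of the new one that fixes the origin. For (ii), write $z_1=xz-d_1y$ and $z_2=yz-d_2x$. Property (ii) for the old triple gives
\begin{equation}\label{eq:exchange}
yz_1=d_2x^2+z^2,\qquad xz_2=d_1y^2+z^2 .
\end{equation}
Thus $z_1(xz-z_1)=d_1d_2x^2+d_1z^2$ and $z_2(yz-z_2)=d_2z^2+d_1d_2y^2$. These are the equations (ii) for the two new triples, whose signs are $(d_1,d_1d_2)$ and $(d_1d_2,d_2)$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $n\geq3$ be odd and let $q$ be coprime to $n$. Then there is a Markov triple with $z=uR_{q/n}(u^2)$ and $d_1d_2=(-1)^q$.
\end{lemma}
\begin{proof}
The polynomial $R_{q/n}$ only depends on $q$ modulo $2n$. Replacing $q$ by $-q$ changes all signs $\varepsilon_k$, which does not affect the even polynomial $C_{n-1}$. Neither operation changes the parity of $q$, so we may assume $0<q<n$.

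Let $h_k=\lfloor kq/n\rfloor$ and consider the word
\[
w=\prod_{k=1}^nE\,S^{h_k-h_{k-1}}
\]
in the letters $E$ and $S$. This is the lower Christoffel word of slope $q/n$. We use two standard facts about it \cite[Part I, Chapters 3 and 4]{blrs}. First, $w=UV$ for a pair $(U,V)$ that is obtained from $(E,ES)$ by the two moves above. Second, $w=EWS$ for a palindrome $W$. The first fact gives a Markov triple with $z=\tr w$ and $d_1d_2=\det w=(-1)^q$.

The anti-automorphism $X\mapsto SX^{T}S$ fixes $E$ and $S$, so it fixes the palindrome $W$. This means that $W_{21}=-W_{12}$, and hence
\[
\tr w=\tr(WSE)=uW_{11}-W_{12}-W_{21}=uW_{11}.
\]
Since $SE(u)S=-E(-u)$, we also have
\[
W=\Bigl(\prod_{k=1}^{n-1}S^{h_k}ES^{-h_k}\Bigr)S^{q-1}=\pm E(\varepsilon_1u)\cdots E(\varepsilon_{n-1}u)\,S^{q-1}.
\]
By induction the first row of $E(\varepsilon_1u)\cdots E(\varepsilon_ku)$ is $(C_k,-C_{k-1})$. Thus $z=\pm uC_{n-1}$, and the claim follows because $z$ is monic.
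\end{proof}

\begin{lemma}\label{lem:square}
Let $\bar\lambda\in\overline{\F}_3$ be a root of $R_{q/n}$, let $\bar u^2=\bar\lambda$, and let $(x,y,z)$ be as in Lemma~\ref{lem:trace}. Then $\bar u$, $x(\bar u)$ and $y(\bar u)$ are non-zero, and $(-1)^{q+1}\bar\lambda$ is a square in the field $\F_3(\bar\lambda)$.
\end{lemma}
\begin{proof}
We have $\bar u\neq0$, since $R_{q/n}(0)=\pm1$. At $\bar u$, Lemma~\ref{lem:markov}(ii) reads $d_2x^2+d_1y^2=0$. If one of $x(\bar u)$ and $y(\bar u)$ vanished, then both would, and Lemma~\ref{lem:markov}(iii) would give $\bar u=0$.

As $\deg z=n$ is odd, one of the polynomials $x$, $y$ is even and the other is odd. Hence $x(\bar u)/y(\bar u)$ is $\bar u$ times a non-zero element of $\F_3(\bar\lambda)$. Its square is $-d_1d_2=(-1)^{q+1}$, which proves the last claim.
\end{proof}

\section{Multiple roots of Riley polynomials modulo 3}\label{sec4}

In this section we prove Theorem~\ref{thm:cong}. The idea is to find an identity that relates a Markov triple modulo $9$ to its derivatives modulo $3$ and that is preserved by the moves in Eq.~\eqref{eq:moves}.

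Let $\cO$ be as in Theorem~\ref{thm:cong} and let $\kappa$ be its residue field. Let $\cS$ be the localisation of $\cO[[\xi]]$ at the prime ideal $(3)$, so that $\cS/3\cS=\kappa((\xi))$. Let $\phi$ be the endomorphism of $\cS$ that acts as the Frobenius automorphism on the coefficients and sends $\xi$ to $\xi^3$. Then $\phi(f)\equiv f^3\pmod3$ for all $f\in\cS$, and we put $\delta f=(f^3-\phi(f))/3$.

For a unit $f$ of $\cS$ define two elements of $\kappa((\xi))$ by
\[
\ell(f)=\frac{\delta f}{f^3}\bmod3,\qquad f^*=\frac{f'}{f}\bmod 3,
\]
where the prime denotes $d/d\xi$. Both maps turn products into sums. For $\ell$ this follows from $\phi(f)/f^3=1-3\,\delta f/f^3$. Expanding $(1-f)^3$ shows that
\begin{equation}\label{eq:ell}
\ell(1-f)=-\frac{\delta f+f(1-f)}{(1-f)^3}\bmod 3
\end{equation}
whenever $f\in\cS$ and $1-f$ is a unit.

\begin{definition}
For units $f$ and $g$ of $\cS$ we set
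\[
\langle f,g\rangle=\ell(f)(g^*)^3-\ell(g)(f^*)^3-g^*(f^*)'+f^*(g^*)'\in\kappa((\xi)).
\]
\end{definition}

Cubing is additive in characteristic $3$, so this pairing turns products into sums in each argument. It is alternating, and $\langle-1,g\rangle=0$ for all $g$.

\begin{lemma}\label{lem:steinberg}
If $f$ and $g=1-f$ are units of $\cS$, then $\langle f,g\rangle=0$.
\end{lemma}
\begin{proof}
We calculate modulo $3$. We have $f^*=f'/f$ and $g^*=-f'/g$. By Eq.~\eqref{eq:ell},
\[
\ell(f)(g^*)^3-\ell(g)(f^*)^3=\frac{(f')^3}{f^3g^3}\bigl(-\delta f+\delta f+fg\bigr)=\frac{(f')^3}{f^2g^2}.
\]
Since $(f^*)=(1-1/f)\,g^*$, we also get
\[
g^*(f^*)'-f^*(g^*)'=(g^*)^2\Bigl(1-\frac1f\Bigr)'=\frac{(f')^3}{f^2g^2}.\qedhere
\]
\end{proof}

For three units of $\cS$ put
\[
\Omega(f,g,h)=\langle f,g\rangle+\langle g,h\rangle+\langle h,f\rangle=\langle f/g,\,g/h\rangle .
\]
This expression changes sign when two of its arguments are exchanged.

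\begin{lemma}\label{lem:exchange}
Let $f,g,h,\tilde h$ be units of $\cS$ with $h\tilde h=\pm f^2\pm g^2$ for some choice of signs. Then $\Omega(f,g,\tilde h)=-\Omega(f,g,h)$.
\end{lemma}
\begin{proof}
We can write $h\tilde h/g^2=\pm(1-s)$ with $s=\pm(f/g)^2$. Then
\[
\Omega(f,g,h)+\Omega(f,g,\tilde h)=-\langle f/g,\,h\tilde h/g^2\rangle=-\langle f/g,1-s\rangle .
\]
Twice the right hand side is $-\langle s,1-s\rangle$, which vanishes by Lemma~\ref{lem:steinberg}.
\end{proof}

\begin{lemma}\label{lem:omega}
Substitute for $u$ an element of $\cO[[\xi]]$ that is not constant modulo $3$. Then the entries of every Markov triple are units of $\cS$, and $\Omega(x,y,z)=0$.
\end{lemma}
\begin{proof}
The reduction of $u$ is transcendental over $\kappa$, so every monic polynomial in $u$ is a unit of $\cS$. We have $\Omega(u,u,u^2)=0$. By Eq.~\eqref{eq:exchange} and Lemma~\ref{lem:exchange}, both moves preserve the vanishing of $\Omega$.
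\end{proof}

Note that the conclusions of Theorem~\ref{thm:cong} make sense for every power series $\sum c_k\xi^k\in\cO[[\xi]]$ that vanishes to order exactly $m$ modulo $3$. They are not affected by multiplication with a unit $\sum b_k\xi^k$ of $\cO[[\xi]]$. Indeed, if $c_0,\dots,c_{j-1}$ are divisible by $9$, then so are the first $j$ coefficients of the product. Its $j$th coefficient is then $b_0c_j$ modulo $9$, and its $m$th coefficient is $b_0c_m$ modulo $3$.

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
By Lemma~\ref{lem:square}, $\lambda_0$ is a unit. After passing to a larger unramified extension we may assume that it is a square. Then $\lambda_0+\xi$ has a square root $u\in\cO[[\xi]]$, and $u'=1/(2u)$ is a unit of $\cO[[\xi]]$.

Evaluate the Markov triple of Lemma~\ref{lem:trace} at this $u$ and put $\tilde z=xy-z$. By Lemma~\ref{lem:square}, the series $x$, $y$ and $\tilde z$ are units of $\cO[[\xi]]$. Lemma~\ref{lem:markov}(ii) gives
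\begin{equation}\label{eq:tilde}
z\tilde z=d_2x^2+d_1y^2\qquad\text{and}\qquad d_2x^2+d_1y^2+\tilde z^2=xy\tilde z .
\end{equation}
Define
\[
L=\frac xy,\qquad M=\frac{\tilde z}{y},\qquad F=1+d_1d_2L^2=\frac{d_1u\tilde z}{y^2}\,R_{q/n}(\lambda_0+\xi),\qquad Y=1-F .
\]
By the remark above it suffices to prove the congruences for $F$. Lemmas~\ref{lem:exchange} and \ref{lem:omega} give $\Omega(x,y,\tilde z)=0$, that is, $\langle L,M\rangle=0$. Since $Y=\pm L^2$, we obtain
\begin{equation}\label{eq:YM}
\langle Y,M\rangle=0 .
\end{equation}

We claim that $\mu=M^*(0)\in\kappa$ is non-zero. As $m\geq2$, we have $F'(0)\equiv0$ and hence $L'(0)\equiv0$ modulo $3$. Dividing the second part of Eq.~\eqref{eq:tilde} by $y^2$ gives $LMy=d_2L^2+d_1+M^2$. So $y$ is a Laurent polynomial in $L$ and $M$ with integer coefficients. The same then holds for $x=Ly$, for $z=xy-My$ and, by Lemma~\ref{lem:markov}(iii), for $u$. If $\mu$ were zero, it would follow that $u'(0)\equiv0\pmod3$, which is false.

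Now write $F=3F_1+\xi^mF_2$, where $F_1$ is a polynomial of degree less than $m$, and let $\gamma\in\kappa\setminus\{0\}$ be the reduction of $F_2(0)$. Because $m\equiv2\pmod3$,
\[
Y^*=\gamma\,\xi^{m-1}+\dots,\qquad(Y^*)'=\gamma\,\xi^{m-2}+\dots,
\]
where the dots stand for terms of higher order. The series $\ell(M)$ and $M^*$ lie in $\kappa[[\xi]]$, so the terms $\ell(M)(Y^*)^3$ and $Y^*(M^*)'$ of Eq.~\eqref{eq:YM} are divisible by $\xi^{m-1}$. The remaining two terms give
\[
\ell(Y)\equiv\gamma\mu^{-2}\,\xi^{3j}\pmod{\xi^{3j+1}}.
\]

We can also compute $\ell(Y)$ directly. Modulo $\xi^m$ we have $\delta F\equiv9F_1^3-\phi(F_1)$. Modulo $(3,\xi^m)$ this gives $\delta F\equiv-F_1^3$, while $F\equiv0$. By Eq.~\eqref{eq:ell} it follows that $\ell(Y)\equiv F_1^3$ modulo $\xi^m$. Comparing the two expressions, we find
\[
F_1\equiv\gamma_1\xi^j\pmod{(3,\xi^{j+1})}\qquad\text{with}\qquad\gamma_1^3=\gamma\mu^{-2}\neq0 .
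\]
This proves the first claim.

Suppose finally that $\lambda_0\in\Z_3$. The polynomials $u\tilde z$, $y^2$ and $\tilde z^2$ are even in $u$, so they lie in $\Z_3[[\xi]]$. Hence $d_1u\tilde z/y^2$, $F$ and $M^2$ lie in $\Z_3[[\xi]]$, and $\gamma$, $\gamma_1$ and $\mu$ lie in $\F_3$. Then $\mu^2=1$ and $\gamma_1=\gamma_1^3=\gamma$, which is the second claim.
\end{proof}

\begin{corollary}\label{cor:eisenstein}
In the situation of Theorem~\ref{thm:cong}, the series $R_{q/n}(\lambda_0+\xi)$ is the product of a unit of $\cO[[\xi]]$, a monic polynomial $Q_1\equiv\xi^j\pmod3$ and an Eisenstein polynomial $Q_2$ of degree $2j+2$. If $\cO=\Z_3$ and $j=0$, then $\Z_3[[\xi]]/(Q_2)\cong\Z_3[\sqrt{-3}]$.
\end{corollary}
\begin{proof}
By the Weierstrass preparation theorem the series is a unit times a monic polynomial $Q\equiv\xi^m\pmod3$. The coefficients of $Q$ satisfy the congruences of Theorem~\ref{thm:cong}. Thus those of index less than $j$ have valuation at least $2$, the one of index $j$ has valuation $1$, and all others below $m$ have valuation at least $1$.

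The line through $(j,1)$ and $(m,0)$ has height less than $2$ over $[0,j]$. The segment between these two points is therefore an edge of the Newton polygon of $Q$. The corresponding factor $Q_2$ has degree $2j+2$ and all its roots have valuation $1/(2j+2)$, so it is an Eisenstein polynomial.

If $\cO=\Z_3$ and $j=0$, then $Q_2=\xi^2+p_1\xi+p_0$ with $3\mid p_1$ and $p_0\equiv3\pmod9$. Its discriminant is congruent to $-3$ modulo $9$ and hence equals $-3$ times the square of a unit.
\end{proof}

\begin{example}
The polynomial $R_{3/5}=\lambda^2+\lambda+1$ has the double root $1$ modulo $3$, and $R_{3/5}(1+\xi)=3+3\xi+\xi^2$, as Theorem~\ref{thm:cong} predicts.
\end{example}

\section{The 3-primary homology of harmonic knots}\label{sec5}

Let $K=H(a,b,c)$ with $a$, $b$, $q$ and $r$ as in Theorem~\ref{thm:ring}. Then $A(K)$ is the additive group of the finite ring
\[
\Z_3[\lambda]/(R_{q/a},R_{r/b}).
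\]
This ring is a product of local rings $B$, one for each common irreducible factor of the two polynomials modulo $3$. Let $\bar\lambda$ be a root of such a factor. Let $\cO$ be the unramified extension of $\Z_3$ with residue field $\kappa=\F_3(\bar\lambda)$, and let $\lambda_0\in\cO$ be a lift of $\bar\lambda$. The completion of $\Z_3[\lambda]$ at the corresponding maximal ideal is identified with $\cO[[\xi]]$ by $\lambda\mapsto\lambda_0+\xi$, so that
\begin{equation}\label{eq:local}
B\cong\cO[[\xi]]\big/\bigl(R_{q/a}(\lambda_0+\xi),R_{r/b}(\lambda_0+\xi)\bigr).
\end{equation}

\begin{lemma}\label{lem:local}
Under the assumptions of Theorem~\ref{thm:obstr} there is exactly one local factor $B$, and its residue field has $3^f$ elements.
\end{lemma}
\begin{proof}
Each local factor is an $\cO$-module, so each cyclic group that occurs as a summand of it occurs at least $[\kappa:\F_3]$ times. The $e_i$ are distinct, and therefore $[\kappa:\F_3]\leq f$.

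If $f=1$, then $\kappa=\F_3$ and Lemma~\ref{lem:square} leaves only the possibility $\bar\lambda=(-1)^{q+1}$.

If $f=2$, then $a$, $b$ and $c=bq+ar$ are odd, so $q$ and $r$ have different parities. Applying Lemma~\ref{lem:square} to both polynomials shows that $\bar\lambda$ and $-\bar\lambda$ are non-zero squares in $\kappa$. Hence $-1$ is a square and $\kappa=\F_9$. The only squares of $\F_9$ outside $\F_3$ are the roots of $\lambda^2+1$, so the irreducible factor is again unique.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $B$ be as in Eq.~\eqref{eq:local}. Suppose that $B\cong\bigoplus_{i=1}^m\cO/3^{e_i}$ as an $\cO$-module, with $e_1\geq\dots\geq e_m\geq1$ and $m=3j+2$. Then $e_{j+1}\leq e_{2j+2}+1$. If $\cO=\Z_3$ and $m=2$, then $B$ is a quotient ring of $\Z_3[\sqrt{-3}]$.
\end{lemma}
\begin{proof}
The dimension $m$ of $B/3B$ over $\kappa$ is the smaller of the multiplicities of $\bar\lambda$ as a root of $R_{q/a}$ and of $R_{r/b}$. We apply Corollary~\ref{cor:eisenstein} to a polynomial for which the multiplicity is $m$, and obtain $Q_1$ and $Q_2$ with $Q_1Q_2=0$ in $B$. If $j=0$, then $Q_1=1$, which proves the last claim.

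The ring $\cD=\cO[[\xi]]/(Q_2)$ is a discrete valuation ring with uniformiser $\xi$. It is free of rank $2j+2$ over $\cO$, and $3\cD=\xi^{2j+2}\cD$. Its finite quotient $B/Q_2B$ equals $\cD/\xi^h\cD$ for some $h$. Put $s=\lfloor h/(2j+2)\rfloor$. Then $B$ surjects onto $\cD/3^s\cD\cong(\cO/3^s)^{2j+2}$, and so $e_{2j+2}\geq s$.

On the other hand, $3^{s+1}B\subset Q_2B$. The module $Q_2B$ is a quotient of $\cO[[\xi]]/(Q_1)\cong\cO^j$. Hence $3^{s+1}B$ is generated by at most $j$ elements over $\cO$, which means that $e_{j+1}\leq s+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstr}]
The statement is invariant under taking mirror images, so we may assume that $a$ and $b$ are odd. By Lemma~\ref{lem:local} we have $A(K)=B\cong\bigoplus_{i=1}^m\cO/3^{e_i}$. Write $m=3j+2$. The $e_i$ are distinct, so $e_{j+1}-e_{2j+2}\geq j+1$. Lemma~\ref{lem:gap} now forces $j=0$ and $e_1=e_2+1$.

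Let $f=1$ and write $e=e_2$. By Lemma~\ref{lem:gap}, $B$ is a quotient of $\Z_3[\rho]$ with $\rho^2=-3$. It has $3^{2e+1}$ elements, so $B=\Z_3[\rho]/(\rho^{2e+1})$. The element $1$ has additive order $3^{e+1}$, and $3^e\rho=0$. Hence
\[
1=x_1g_1+x_2g_2,\qquad\rho=3y_1g_1+y_2g_2
\]
for some integers $x_1,x_2,y_1,y_2$ with $3\nmid x_1$. By Theorem~\ref{thm:ring}, multiplication by any element of $B$ is self-adjoint. In particular $\lk(\rho,\rho)=-3\lk(1,1)$, that is,
\[
\frac{3y_1^2n_1+y_2^2n_2}{3^e}\equiv-\frac{x_1^2n_1+3x_2^2n_2}{3^e}\pmod{\Z}.
\]
Since $e\geq1$, it follows that $y_2^2n_2\equiv-n_1\pmod3$. The linking form is non-degenerate, so $3\nmid n_1$. Thus $y_2^2\equiv1$ and $n_1+n_2\equiv0\pmod3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The condition is necessary by Theorem~\ref{thm:obstr}. For the converse we use the polynomials $R_{1/b}$ with $b$ odd. They satisfy $R_{1/b}(4\cos^2\theta)=\sin b\theta/\sin\theta$, and so the triple angle formula gives
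\begin{equation}\label{eq:triple}
R_{1/(3b)}=R_{1/b}\cdot\bigl(3+(\lambda-4)R_{1/b}^2\bigr).
\end{equation}
Let $e\geq1$.

First let $K=H(5,b,3b+5)$ with $b=3^{e+1}$, so that we can take $q=3$ and $r=1$. Since $R_{3/5}=\lambda^2+\lambda+1$, we have $A(K)\cong\Z_3[\omega]/(R_{1/b}(\omega))$, where $\omega$ is a primitive third root of unity. Normalise the valuation of $\Z_3[\omega]$ so that $3$ has valuation $2$. Then $R_{1/3}(\omega)=\omega-1$ and $\omega-4$ have valuation $1$. By Eq.~\eqref{eq:triple}, each tripling of $b$ raises the valuation of $R_{1/b}(\omega)$ by $2$. For $b=3^{e+1}$ it is $2e+1$, and therefore $A(K)\cong\Z/3^{e+1}\oplus\Z/3^e$.

Now let $K=H(13,b,5b+13)$ with $b=5\cdot3^{e-1}$, so that we can take $q=5$ and $r=1$. Definition~\ref{def:riley} gives $R_{1/5}=\lambda^2-3\lambda+1$ and
\begin{align*}
R_{5/13}&=\lambda^6-3\lambda^5+5\lambda^4-4\lambda^3+2\lambda^2-\lambda+1\\
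&\equiv(\lambda^2+1)(\lambda^4+\lambda^2+2\lambda+1)\pmod 3 .
\end{align*}
By Eq.~\eqref{eq:triple}, the only possible irreducible factors of $R_{1/b}$ modulo $3$ are $\lambda^2+1$ and $\lambda-1$. The second does not divide $R_{5/13}$ modulo $3$, and the first divides it exactly once. Hence $A(K)\cong\cO/(R_{1/b}(\lambda_1))$, where $\cO$ has residue field $\F_9$ and $\lambda_1\in\cO$ is a root of $R_{5/13}$ with $\lambda_1^2\equiv-1\pmod3$.

The remainder of $R_{5/13}$ on division by $R_{1/5}$ is $3(19\lambda-7)$, and $19\lambda_1-7$ is a unit. Since $R_{1/5}(\lambda_1)$ divides $3(19\lambda_1-7)$ and is divisible by $3$, it has valuation $1$. By Eq.~\eqref{eq:triple}, each tripling of $b$ raises the valuation by $1$. Thus $A(K)\cong\cO/3^e\cong\Z/3^e\oplus\Z/3^e$.
\end{proof}

\section{Symmetric knots that are not harmonic}\label{sec6}

It remains to exhibit symmetric knots that violate Theorem~\ref{thm:obstr}. The standard diagram of the pretzel knot $P(p_1,p_2,p_3)$ has, up to sign, the Goeritz matrix
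\begin{equation}\label{eq:pretzel}
\begin{pmatrix}p_1+p_2&-p_2\\-p_2&p_2+p_3\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Draw $K=P(3,3,3k)$ with the column of $3k$ crossings in the middle. The rotation by $\pi$ about the vertical axis of this column exchanges the two outer columns and preserves $K$. Its axis meets $K$ in two points, so $K$ is strongly invertible.

The quadratic form of the matrix in Eq.~\eqref{eq:pretzel} is
\[
6X^2-6XY+(3+3k)Y^2=6\Bigl(X-\frac Y2\Bigr)^2+\frac{3(2k+1)}{2}\,Y^2,
\]
and this change of variables is invertible over $\Z_3$. So $A(K)$ is the orthogonal sum of two cyclic groups with generators $g_1$ and $g_2$. Up to a common sign, their self-linking numbers in $\Q_3/\Z_3$ are
\[
\lk(g_1,g_1)=\frac{2}{3(2k+1)},\qquad\lk(g_2,g_2)=\frac16 .
\]
If $k\equiv4\pmod9$, then $9$ divides $2k+1$. Thus $e_2=1$ and $e_1\geq3$, which Theorem~\ref{thm:obstr} excludes. If $k\equiv1\pmod9$, then $2k+1\equiv3\pmod9$. Thus $e_1=2$, $e_2=1$ and, up to the common sign, $n_1\equiv n_2\equiv2\pmod3$. Then $n_1+n_2\not\equiv0\pmod 3$, which Theorem~\ref{thm:obstr} excludes as well.

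(ii) Represent $J$ by a knotted arc in a half-space of $\mathbb{R}^3$ that runs from the origin to infinity and is straight near both ends. The union of this arc and its image under $v\mapsto-v$ is $K=J\#-J$. So $K$ is strongly negative amphicheiral.

The numbers $3$, $9$ and $3k$ are odd, distinct and greater than $1$. By Trotter's theorem \cite{trotter}, $J$ is therefore not invertible. The knot $J$ has genus one and is thus prime. Its symmetrised Seifert matrix is, up to sign, the definite matrix in Eq.~\eqref{eq:pretzel}. So $J$ has signature $\pm2$ and differs from its mirror image $\bar J$. The reverse of $K$ is the sum of the reverse of $J$ and $\bar J$, and neither summand is $J$. By the uniqueness of prime decompositions, $K$ is not invertible.

Suppose that $K=H(a,b,c)$. If $abc$ were even, then $t\mapsto-t$ would be induced by a rotation about a coordinate axis and $K$ would be invertible. Hence $abc$ is odd. For $J$ the matrix in Eq.~\eqref{eq:pretzel} is
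\[
3\begin{pmatrix}4&-3\\-3&k+3\end{pmatrix}.
\]
The matrix in brackets has an entry prime to $3$, and its determinant $4k+3$ is divisible by $9$. So $A(J)\cong\Z/3^e\oplus\Z/3$ with $e\geq3$, and $A(K)\cong(\Z/3^e)^2\oplus(\Z/3)^2$. This contradicts Theorem~\ref{thm:obstr} with $f=2$.
\end{proof}

The determinants in the two families are $9|2k+1|$ and $81(4k+3)^2$. Each family therefore contains infinitely many different knots.

\end{document}
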